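\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbf B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\ssm}{ssm}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title[Degeneracy loci and random balls]{Degeneracy locus formulas as\\ expected Euler characteristics}
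\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the equivariant Segre--Schwartz--MacPherson class of any invariant constructible subset of a representation, evaluated at positive weights, is the expected Euler characteristic of its intersection with a random ball. This gives a probability interpretation of quiver formulas and of all SSM Thom polynomials, in every degree. The same method gives a tube formula in Grassmannians. For ordinary, skew-symmetric and symmetric matrices the expectation is the law of a death process driven by singular values. From it we obtain the distributions and limit laws of the Maya-dimer defect and the 2-core of the six-vertex random partition.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A degeneracy locus formula computes a characteristic class of the set where a map, or a diagram of maps, fails to be generic. In universal form it is an equivariant class of an invariant subset $\Sigma$ of a representation $V$. The fundamental class gives the determinantal formulas, quiver polynomials and Thom polynomials. Its refinement, the Segre--Schwartz--MacPherson (SSM) class, is additive in $\Sigma$ and equals $1$ for $\Sigma=V$. Feh\'er and Rim\'anyi pointed out the formal likeness to a probability measure \cite[Remark~8.8]{FR}.

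Rim\'anyi \cite{R1} made the likeness precise for the corank loci of ordinary, skew-symmetric and symmetric matrices. Starting from explicit formulas, he expressed their classes through a random partition coming from the six-vertex model. He asked for the distributions of the resulting statistics, named quivers and nonlinear maps as the next cases, and suggested that SSM Thom polynomials might have a probability interpretation.

We give a single model that covers all these cases and needs no formula for the class. We state it first, and then four applications of the model and its method.

\subsection*{The random ball}
Let a torus $T$ act diagonally on $V=\CC^N$ with weights $w_1,\ldots,w_N$. The SSM class of an invariant constructible set is a rational function on the Lie algebra of $T$. We write $\ssm_j$ for its Taylor component of degree $j$. Call a real element $x$ of the Lie algebra \emph{positive} if all $w_i(x)>0$. For such an $x$, let $v\in V$ have independent centered complex Gaussian coordinates with
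\[
 \EE|v_i|^2=1/w_i(x).
\]
Let $B(v,\rho)$ be the closed ball of radius $\rho$ for the standard norm. The \emph{random ball} $\BB$ is $B(v,\rho)$ with $\rho^2$ an independent exponential variable of mean $1$. Throughout, $\chi$ is the additive Euler characteristic of semialgebraic sets, which on compact sets is the usual one.

\begin{theorem}[Ball formula]\label{thm:ball}
For every $T$-invariant constructible set $\Sigma\subset V$ and every positive $x$,
\begin{equation}\label{eq:ball}
 \ssm(\Sigma)(x)=\EE\,\chi(\Sigma\cap\BB).
\end{equation}
For every fixed radius $\rho>0$,
\begin{equation}\label{eq:ball-fixed}
 \EE\,\chi\bigl(\Sigma\cap B(v,\rho)\bigr)=\sum_{j\ge0}\ssm_j(\Sigma)(x)\,\frac{\rho^{2j}}{j!}.
\end{equation}
\end{theorem}

Positive elements form an open cone, so \eqref{eq:ball} determines the class whenever one exists. They exist, for example, for the representation spaces of every quiver without oriented cycles.

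In general the Euler characteristic cannot be replaced by the indicator of an event. For the complement of three lines through $0\in\CC^2$, with both weights equal to $x$, the class is $(1-x)/(1+x)^2$, which is negative for $x>1$.

\subsection*{Singularities: Thom polynomials as expectations}
Let $\eta$ be a constructible set of $k$-jets of germs $(\CC^m,0)\to(\CC^n,0)$, invariant under the contact group. Its SSM Thom polynomial $\sum_dT_{\eta,d}$ is its equivariant SSM class, written in the quotient Chern classes $c_i$ \cite{Oh2,R2}. For $x_i>0$ and $y_j\ge0$, specialize by
\[
 1+c_1t+c_2t^2+\cdots=\frac{\prod_{j=1}^n(1+y_jt)}{\prod_{i=1}^m(1-x_it)}.
\]
The monomial $z^a$ in the $j$th component then has weight $y_j+a\cdot x>0$. So the following is a case of Theorem~\ref{thm:ball}.

\begin{corollary}[Random maps]\label{cor:thom}
Let $f$ be the random polynomial map with components
\[
 f_j(z)=\sum_{1\le|a|\le k}\frac{\gamma_{j,a}}{\sqrt{y_j+a\cdot x}}\,z^a,
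\]
where the $\gamma_{j,a}$ are independent standard complex Gaussians. With the Euclidean norm on coefficients,
\[
 \EE\,\chi\{g\in\eta:|g-f|\le\rho\}=\sum_{d\ge0}T_{\eta,d}(c)\,\frac{\rho^{2d}}{d!}.
\]
\end{corollary}

There is no restriction on the dimensions, the degree, or the modality of $\eta$.

\subsection*{Grassmannians: Segre classes as tube volumes}
Let $X=\Gr(k,n)$, let $D=k(n-k)$, and let $h$ be the Pl\"ucker class. The chordal distance is defined by $d(L,L')^2=\sum_i\sin^2\theta_i$, where the $\theta_i$ are the principal angles. Let $B(L,\rho)$ be the closed chordal ball.

\begin{theorem}[Tube formula]\label{thm:tube}
Let $Y\subset X$ be any constructible set, and let $L$ be uniformly distributed on $X$. For $0<\rho^2<1/2$,
\[
 \EE\,\chi\bigl(Y\cap B(L,\rho)\bigr)
 =\sum_{j=0}^D\binom Dj\rho^{2j}\,\frac{\int_X\ssm_j(Y)\,h^{D-j}}{\int_Xh^D}.
\]
If $Y$ is smooth and closed and $\rho$ is small, the left side is $\PP\bigl(d(L,Y)\le\rho\bigr)$.
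\end{theorem}

\subsection*{Matrices: corank as a population}
Let $V$ be $\Hom(\CC^m,\CC^n)$ with $m\le n$, or $\Lambda^2\CC^m$, or $S^2\CC^m$. The weights are $x_i+y_j$ in the first case and $x_i+x_j$ in the other two. Let $\Sigma_r$ be the set of matrices with $r$-dimensional kernel. A general matrix $A$ has $k$ distinct nonzero singular values $s_1<\cdots<s_k$, where $k=m$, $\lfloor m/2\rfloor$, $m$ respectively. We use the norm $|A|^2=\sum s_j^2$, and take for $A$ the Gaussian vector of Theorem~\ref{thm:ball}.

Given $A$, let a population evolve during the time interval $(-\infty,0]$. It receives an arrival at each time $-s_j^2$, and between arrivals it decreases as a Markov chain:
\[
\begin{array}{c|c|c|l}
 V&\text{initial size}&\text{arrival}&\text{deaths}\\ \hline
 \Hom&0&+1&r\to r-1\text{ at rate }r\\
 \Lambda^2&m\bmod2&+2&r\to r-2\text{ at rate }\lfloor r/2\rfloor\\
 S^2&0&+1&r\to r-2\text{ at rate }2\lfloor r/2\rfloor,\quad r\to r-1\text{ at rate }r\bmod2.
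\end{array}
\]
Let $R$ be the size of the population at time $0$.

\begin{theorem}[Corank law]\label{thm:corank}
In all three cases, $\ssm(\Sigma_r)=\PP(R=r)$ at all positive weights.
\end{theorem}

In particular the symmetric classes, which appear in \cite{R1} as signed moments, are probabilities of events.

\subsection*{The six-vertex partition: dimers and the 2-core}
Let $\Lambda$ be the random partition of \cite{R1} with parameters $x_1,\ldots,x_m>0$. Its exit positions are $i_a=\Lambda_{m+1-a}+a$. The Maya-dimer defect $d(\Lambda)$, written $d_{m\bmod2}$ there, is the number of pairs $\{1,2\},\{3,4\},\ldots$ containing exactly one exit. The 2-core of $\Lambda$ is a staircase with $\kappa(\Lambda)$ rows. Write $R^\wedge$ and $R^S$ for the skew and symmetric populations.

\begin{theorem}[Distributions and limit laws]\label{thm:limits}
Let $(W_r)_{r\ge0}$ be a simple random walk from $0$, independent of $R^S$. In distribution,
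\[
 d(\Lambda)=R^\wedge,\qquad \kappa(\Lambda)=\max\bigl(W_{R^S},\,-1-W_{R^S}\bigr).
\]
Now let all $x_i=x$, put $\mu_m=\sqrt{2mx/\pi}$, and let $m\to\infty$. For both $R=R^\wedge$ and $R=R^S$ we have $\EE R\sim\mu_m$, and in distribution
\[
 \frac{R-\EE R}{\sqrt{\mu_m}}\longrightarrow\mathcal N(0,2-\sqrt2),
 \qquad
 \frac{\kappa(\Lambda)}{\sqrt{\mu_m}}\longrightarrow|\mathcal N(0,1)|.
\]
\end{theorem}

The proof of Theorem~\ref{thm:ball} has two steps. Morse theory of the distance function turns the expectation into an integral over a conormal variety. There the mixed terms of the integrand vanish, because the variety is Lagrangian and invariant, and what remains computes an equivariant fundamental class.

The first step is the classical route to tube formulas. Its Gaussian version for isotropic measures is due to Taylor \cite{Tay}, and its relation to MacPherson's classes is due to Fu \cite{Fu}. When all weights are equal, Theorem~\ref{thm:ball} is essentially a form of the integral geometry of projective space \cite{Fu,BFS}. Its point is that the weights are arbitrary, so that the whole equivariant class is recovered. Theorem~\ref{thm:tube} extends Gray's formula for submanifolds of projective space \cite{Gray}, and when $Y$ is a point it is the ball volume of \cite{DLR}.

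The second step combines Rossmann's Gaussian integrals for equivariant multiplicities \cite{Ros} with the description of CSM classes by characteristic cycles; see \cite{AMSS}. Equivariant forms are also integrated over characteristic cycles in \cite{Lib}. Finally, the ordinary and skew cases of Theorem~\ref{thm:corank} are analogues, at the rational point, of identities between six-vertex height functions and multiplicative statistics of point processes \cite{Bor,BBCW}. Our proof does not use integrability.

\smallskip

Section~\ref{sec:classes} collects the facts that we quote. Theorems~\ref{thm:ball}, \ref{thm:tube}, \ref{thm:corank} and~\ref{thm:limits} are proved in Sections~\ref{sec:ball}, \ref{sec:tube}, \ref{sec:matrices} and~\ref{sec:consequences}, in this order. Section~\ref{sec:further} lists what remains open.

\section{SSM classes and Morse theory}\label{sec:classes}

\subsection{The CSM and SSM classes}
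Let $X$ be a smooth variety with an action of $T$, possibly trivial. The Chern--Schwartz--MacPherson class $\csm(\varphi)\in H_T^*(X)$ is additive in the invariant constructible function $\varphi$ \cite{Mac,Oh1}, and $\ssm(\varphi)=\csm(\varphi)/c(TX)$. A set is identified with its indicator function.

The local Euler obstructions $\Eu_Z$ of the invariant irreducible closed subvarieties $Z$ form a basis of the group of invariant constructible functions. Choose an equivariant resolution $\nu:M\to Z$ on which the tangent bundle of the smooth locus extends to a subbundle $\mathcal T\subset\nu^*TX$. Then
\begin{equation}\label{eq:mather}
 \csm(\Eu_Z)=\nu_*c(\mathcal T),
\end{equation}
the Chern--Mather class of $Z$ \cite{Mac,Oh1}. Both sides of the formulas in Theorems~\ref{thm:ball} and~\ref{thm:tube} are additive. It therefore suffices to prove them for $\Eu_Z$, with $\chi(\Sigma\cap B)$ replaced by $\int_B\Eu_Z\,d\chi$.

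\subsection{Euler integrals over sublevel sets}\label{ss:morse}
Fix a complex algebraic Whitney stratification of $X$ with connected strata, on each of which $\varphi$ is constant. We use three facts from stratified Morse theory; see \cite{GM}, \cite[Ch.~5]{Sch} and \cite{ST}.

\begin{enumerate}
\item Each stratum $S$ has a normal Morse index $\eta(S,\varphi)$. It is linear in $\varphi$ and depends only on the germ of $\varphi$ on a normal slice to $S$. Let $F$ be a smooth real function and $u$ a regular value. If $\{F\le u\}$ is compact and contains only nondegenerate stratified critical points, then
\begin{equation}\label{eq:morse}
 \int_{F\le u}\varphi\,d\chi=\sum_S\eta(S,\varphi)\sum_{\substack{p\in\operatorname{Crit}(F|_S)\\F(p)\le u}}(-1)^{\ind p},
\end{equation}
where $\ind p$ is the Morse index of $F|_S$.
\item The index $\eta(S,\Eu_Z)$ is $1$ for the dense stratum of $Z$ and $0$ for all other strata.
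\item If $F_v$ is a smooth family and $(v,p)\mapsto d_pF_v\in T^*X$ is a submersion, then for almost every $v$ all stratified critical points of $F_v$ are nondegenerate.
\end{enumerate}

The last fact applies to $F_v(p)=|v-p|^2$ on $V$.

\subsection{The class of a conormal variety}
Let $Z\subset V$ be invariant, irreducible and closed, of codimension $c$. Its conormal variety $\cC\subset V\times V^*$ is the closure of the set of pairs $(p,\xi)$ with $p$ a smooth point of $Z$ and $\xi(T_pZ)=0$. It has dimension $N$. It is invariant under $T\times\CC^*$, acting with weights $w_i$ on $V$ and $-w_i-\hbar$ on $V^*$.

The annihilator of $\mathcal T$ in $M\times V^*$ is the transverse zero locus of a section of $\mathcal T^*$ twisted by the weight $-\hbar$. It maps properly and birationally onto $\cC$. Hence, if $\tau_1,\ldots,\tau_{N-c}$ are the Chern roots of $\mathcal T$, the equivariant fundamental class of $\cC$ is $[\cC]=\nu_*\prod_j(-\hbar-\tau_j)$. This polynomial is homogeneous of degree $N$, so \eqref{eq:mather} gives
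\begin{equation}\label{eq:conormal}
 \frac{[\cC](x,\hbar)}{\prod_i\bigl(-\hbar-w_i(x)\bigr)}=(-1)^c\,\ssm(\Eu_Z)(x/\hbar).
\end{equation}

\section{Random balls: an integral over the conormal variety}\label{sec:ball}

\subsection{Gaussian integrals with weights of both signs}
On $\CC^n$ put $\omega_i=\frac{\sqrt{-1}}{2\pi}dz_i\wedge d\bar z_i$. For positive weights the next lemma is known \cite{Ros}. We need it for mixed signs, and include a proof.

\begin{lemma}\label{lem:gauss}
Let $C\subset\CC^n$ be a closed subvariety of pure dimension $N\ge1$, invariant under a torus acting diagonally. Let $a$ be a real element of the Lie algebra at which the weights take nonzero values $a_1,\ldots,a_n$, with signs $\epsilon_i$. Then
\[
 \int_Ce^{-\sum|a_i||z_i|^2}\,\frac{\bigl(\sum\epsilon_i\omega_i\bigr)^N}{N!}=\frac{[C](a)}{a_1\cdots a_n}.
\]
\end{lemma}

\begin{proof}
The volume of $C\cap B(0,\rho)$ is at most $\deg(C)\,\pi^N\rho^{2N}/N!$. So all integrals below converge absolutely, with tails controlled by the degree. For $b\in\RR_{>0}^n$ put
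\[
 \theta=\frac1{2\pi}\sum\epsilon_ib_i|z_i|^2\,d\arg z_i,\qquad
 \omega=d\theta=\sum\epsilon_ib_i\omega_i,\qquad
 H=\sum|a_i|b_i|z_i|^2.
\]
We claim that $I(b)=\int_Ce^{-H}\omega^N/N!$ does not depend on $b$.

The vector field $2\pi\sum a_i\,\partial/\partial\arg z_i$ is tangent to $C$. Contraction with it satisfies $\iota\theta=H$ and $\iota\omega=-dH$. Let a dot denote the derivative along a path of parameters $b$. On the smooth locus of $C$ the form $\dot\theta\wedge\omega^N$ vanishes for degree reasons. Contracting it gives
$\dot H\,\omega^N=N\,dH\wedge\dot\theta\wedge\omega^{N-1}$, and therefore
\[
 \bigl(e^{-H}\omega^N\bigr)^{\displaystyle\cdot}=N\,d\bigl(e^{-H}\dot\theta\wedge\omega^{N-1}\bigr)\qquad\text{on }C.
\]
Integration over $C$ is a closed current, and the form on the right has Gaussian decay. This proves the claim.

Now $I(b)$ is the integral of the lemma taken over $\operatorname{diag}(\sqrt b)\,C$. Let $\sqrt b$ run along a general one-parameter subgroup. These varieties form a flat family whose limit is a monomial scheme, with cycle $\sum_Jm_J\CC^J$. They converge to that cycle as currents, and their degree is constant. Hence
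\[
 I(1,\ldots,1)=\sum_Jm_J\prod_{i\in J}\frac{\epsilon_i}{|a_i|}=\sum_Jm_J\prod_{i\in J}\frac1{a_i}.
\]
The degeneration preserves the equivariant class \cite[Ch.~8]{MS}, so $[C](a)=\sum_Jm_J\prod_{i\notin J}a_i$.
\end{proof}

\subsection{The ball formula}
Write $w_i$ for $w_i(x)$. Let $\omega_V$, $\omega_p$ and $\omega_\xi$ be the forms $\sum\omega_i$ in the variables $v$, $p$ and $\xi$. The law of $v$ is
\[
 \gamma=w_1\cdots w_N\,e^{-\sum w_i|v_i|^2}\,\omega_V^N/N!.
\]

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $Z$ and $\cC$ be as in \eqref{eq:conormal}. Let $S$ be the dense stratum of $Z$, and let $\cC^\circ\subset\cC$ be its conormal bundle. Define
\[
 \Psi:\cC^\circ\to V,\qquad\Psi(p,\xi)=p+\bar\xi.
\]
The points of $\Psi^{-1}(v)$ correspond to the critical points of $|v-p|^2$ on $S$, and the critical value is $|\xi|^2$. For almost every $v$ there are finitely many, and their number is bounded because $\Psi$ is semialgebraic.

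The derivative of $\Psi$ is block triangular. It maps the fiber of $\cC^\circ$ antilinearly onto the normal space, which contributes the sign $(-1)^c$. The induced endomorphism of $T_pS$ is half the Hessian of $|v-p|^2$. So the local degree of $\Psi$ at a regular point is $(-1)^{c+\ind p}$. For $\hbar>0$ the change of variables formula gives
\begin{equation}\label{eq:change}
 \EE\sum_{(p,\xi)\in\Psi^{-1}(v)}(-1)^{\ind p}e^{-\hbar|\xi|^2}=(-1)^c\int_{\cC^\circ}e^{-\hbar|\xi|^2}\,\Psi^*\gamma.
\end{equation}

Two identities hold on $\cC^\circ$. First, $\sum dp_i\wedge d\xi_i=0$, since a conormal bundle is Lagrangian. Second, $\sum w_ip_i\xi_i=0$, since the vector $(w_ip_i)_i$ is tangent to $Z$. They give
\begin{equation}\label{eq:cross}
 \Psi^*\omega_V=\omega_p-\omega_\xi,\qquad
 \sum w_i|p_i+\bar\xi_i|^2=\sum w_i|p_i|^2+\sum w_i|\xi_i|^2.
\end{equation}
Thus the right side of \eqref{eq:change} equals
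\[
 (-1)^c\,w_1\cdots w_N\int_{\cC}e^{-\sum w_i|p_i|^2-\sum(w_i+\hbar)|\xi_i|^2}\,\frac{(\omega_p-\omega_\xi)^N}{N!}.
\]
This is the integral of Lemma~\ref{lem:gauss} for the weights $w_i$ and $-w_i-\hbar$. By \eqref{eq:conormal}, the whole expression is $\ssm(\Eu_Z)(x/\hbar)$.

Put $g(u)=\EE\int_{B(v,\sqrt u)}\Eu_Z\,d\chi$. For fixed $u>0$, the set of $v$ having $u$ as a critical value on some stratum has measure zero. By Section~\ref{ss:morse}, $g(u)$ is the expected value of $\sum(-1)^{\ind p}$, summed over the points of $\Psi^{-1}(v)$ with $|\xi|^2\le u$. In particular $g$ is bounded and continuous on $(0,\infty)$, and we have shown that
\[
 \int_0^\infty\hbar e^{-\hbar u}g(u)\,du=\ssm(\Eu_Z)(x/\hbar).
\]
The case $\hbar=1$ is \eqref{eq:ball}. For large $\hbar$ the right side is the convergent series $\sum_j\ssm_j(\Eu_Z)(x)\hbar^{-j}$. Uniqueness of the Laplace transform gives \eqref{eq:ball-fixed}.
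\end{proof}

\begin{example}
The parabola $\{z_2=z_1^2\}$, with weights $(x,2x)$, has SSM class $2x/(1+2x)$. So its intersection with $B(v,\rho)$ has mean Euler characteristic $1-e^{-2x\rho^2}$, the same as for its tangent line at the origin.
\end{example}

\subsection{Hitting probabilities}
The same integral bounds the probability of being close to a degeneracy locus. For isotropic measures, bounds in terms of the degree are standard in the theory of condition numbers \cite{BCL}.

\begin{proposition}\label{prop:hit}
Let $Z\subset V$ be invariant, irreducible and closed, of codimension $c$. If $0<w_i(x)<1$ for all $i$, then
\[
 \PP(Z\cap\BB\ne\varnothing)\le(-1)^c\,\ssm(\Eu_Z)(-x)=[Z](x)+\text{terms of higher degree}.
\]
\end{proposition}

\begin{proof}
If $p\in Z$ is nearest to $v$, then $v-p$ is orthogonal to the tangent cone at $p$, whose span has dimension at least $N-c$. By a dimension count, $p$ lies in $S$ for almost every $v$. So the probability, which is $\EE e^{-\operatorname{dist}(v,Z)^2}$, is at most $\int_{\cC^\circ}e^{-|\xi|^2}|\Psi^*\gamma|$.

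Apply \eqref{eq:cross}. On $\cC^\circ$ we have $|(\omega_p-\omega_\xi)^N|\le(\omega_p+\omega_\xi)^N$, since both forms are semipositive. Also $1+w_i\ge1-w_i$. The resulting upper bound is evaluated by Lemma~\ref{lem:gauss} for the weights $w_i$ and $1-w_i$, and by \eqref{eq:conormal} at $\hbar=-1$.
\end{proof}

\section{Grassmannians: a circle action on the tube}\label{sec:tube}

Write $P_L$ for the orthogonal projection onto $L$, so that $F(L,L')=d(L,L')^2=k-\tr P_LP_{L'}$. Let $U\subset X\times X$ be the set where $F<1/2$. For $(L,L')\in U$ put
\[
 \beta=(1-P_{L'})P_L|_{L'}\in\Hom(L',L'^\perp)=T_{L'}X.
\]
The derivative of $F$ in the second variable, along $\tau\in T_{L'}X$, is $-2\re\langle\tau,\beta\rangle$.

On $U$ all principal angles are less than $\pi/4$. So $L$ is the graph of a map $\sigma:L'\to L'^\perp$ of operator norm less than $1$, and
\[
 \beta=\sigma(1+\sigma^*\sigma)^{-1},\qquad
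 \sigma=2\beta\bigl(1+\sqrt{1-4\beta^*\beta}\bigr)^{-1},\qquad
 F=\tfrac12\tr\bigl(1-\sqrt{1-4\beta^*\beta}\bigr).
\]
Hence $(L,L')\mapsto(L',\beta)$ identifies $U$ with an open neighborhood of the zero section of $TX$. The function $F$ is invariant under rotation of $\beta$ and has positive radial derivative for $\beta\ne0$. The set $\{F\le\rho^2\}$ is a closed disc bundle. In particular, fact~(3) of Section~\ref{ss:morse} applies on $U$.

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
We prove the formula for $\Eu_Z$. The case $Z=X$ says that the ball has Euler characteristic $1$, which is clear. Let $Z\ne X$, take $\nu:M\to Z$ as in \eqref{eq:mather}, and let $\mathcal N=\mathcal T^\perp\cong\nu^*TX/\mathcal T$. Let $\mathcal N_\rho\subset\mathcal N$ be the disc bundle $\{F\le\rho^2\}$, and let $\Psi:\mathcal N_\rho\to X$ send $(L',\beta)$ to $L$.

Over the dense stratum $S$, the space $\mathcal N_\rho$ is the transverse zero set of $d_{L'}F|_{TS}$. If it is oriented as a zero set, the local degree of $\Psi$ is the sign of the Hessian. This orientation is the complex one: the space is connected, and on the zero section the Hessian is positive while $d\Psi$ is the identity of $TS\oplus\mathcal N$. Let $\omega$ be the invariant form of class $h$, and put $\Omega=\Psi^*\omega$. Then \eqref{eq:morse} gives
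\begin{equation}\label{eq:tube-integral}
 \EE\int_{B(L,\rho)}\Eu_Z\,d\chi=\frac{\int_{\mathcal N_\rho}\Omega^D}{\int_Xh^D}.
\end{equation}

Locally choose an isometry $v:\CC^k\to L$, and write $v=p+e$ with $p=P_{L'}v$. Then
\[
 \Omega=\tfrac{\sqrt{-1}}{2\pi}\tr(dv\wedge dv^*),\qquad F=|e|^2,\qquad\beta=ep^*.
\]
Rotation of $\beta$ fixes $p$ and rotates $e$. Contraction with the generator of period $1$ therefore gives
\[
 \iota\Omega=-2\re\langle dv,e\rangle=-dF-2\re\langle dp,e\rangle.
\]
If $L'$ moves along $\tau\in\mathcal T$, then $\langle dp,e\rangle=\langle\tau p,e\rangle=\langle\tau,\beta\rangle=0$. So $\iota\Omega=-dF$.

We finish by the argument of Duistermaat and Heckman \cite{DH}, which does not need $\Omega$ to be nondegenerate. Let $\mathbf P(\mathcal N)$ be the bundle of lines, and put $\zeta=c_1(\mathcal O(1))$. Let $\alpha$ be a connection form on the unit circle bundle over $\mathbf P(\mathcal N)$, with $\iota\alpha=1$. Off the zero section, $\Omega-d(F\alpha)$ is closed and horizontal, so it descends to $(0,\rho^2]\times\mathbf P(\mathcal N)$. Letting $F\to0$ shows that its class is $h$. Thus on the level $F=u$ the form $\Omega$ descends to a form of class $h+u\zeta$, and
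\[
 \int_{\mathcal N_\rho}\Omega^D=D\int_0^{\rho^2}\!\!\int_{\mathbf P(\mathcal N)}(h+u\zeta)^{D-1}\,du
 =\sum_{j\ge1}\binom Dj\rho^{2j}\int_{\mathbf P(\mathcal N)}h^{D-j}\zeta^{j-1}.
\]
The pushforward of $\sum_{j\ge1}\zeta^{j-1}$ to $X$ is $\nu_*\bigl(c(\mathcal N)^{-1}\bigr)$, which is $\ssm(\Eu_Z)$ by \eqref{eq:mather}. With \eqref{eq:tube-integral} this proves the formula.

If $Y$ is smooth and closed and $\rho$ is small, then $\Psi$ is an embedding. A ball that meets $Y$ then contains exactly one critical point, a minimum. This gives the last assertion.
\end{proof}

\section{Matrices: singular values and a death process}\label{sec:matrices}

We treat the three cases together by putting
\[
 (z,q,\epsilon)=(t,1,0)\ \text{for }\Hom,\qquad
 (t^2,1,m\bmod2)\ \text{for }\Lambda^2,\qquad
 (t,-1,0)\ \text{for }S^2.
\]
Let $\varphi=\sum_rt^r\mathbf 1_{\Sigma_r}$ and $u_j=e^{-s_j^2}$. For $J\subset\{1,\ldots,k\}$, let $\inv J$ be the number of pairs $i<j$ with $i\notin J$ and $j\in J$.

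\subsection{Critical points}
The following is the Eckart--Young description of the critical points, together with their indices.

\begin{lemma}\label{lem:critical}
For general $A$, the critical points of $|A-p|^2$ on the corank strata are the matrices $p_J$ obtained by replacing the singular values $s_j$, $j\in J$, by zero. The critical value is $\sum_{j\in J}s_j^2$, and $(-1)^{\ind p_J}=q^{\inv J}$.
\end{lemma}

\begin{proof}
In each case, $A-p$ is orthogonal to the orbit of $p$ exactly when $p^*(A-p)=0$ and $(A-p)p^*=0$. Then $p=AP$, where the projection $P$ onto the row space of $p$ commutes with $A^*A$. So $P$ is a sum of eigenprojections. In the skew case this uses that the nonzero singular values of $p$ have even multiplicity. Conversely, every $p_J$ is critical.

By a unitary change of basis, bring $A$ to real diagonal form, or in the skew case to a sum of blocks $s_j\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and possibly a zero. Write $p_J=\Delta\oplus0$ and $A=\Delta\oplus E$. Near $p_J$ the stratum consists of the matrices
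\[
 \begin{pmatrix}\Delta+a&b\\c&c(\Delta+a)^{-1}b\end{pmatrix},
\]
with $c=-b^T$ in the skew case and $c=b^T$ in the symmetric case. Up to a positive factor, the quadratic part of the squared distance is
\[
 \tr a^*a+\tr b^*b+\tr c^*c-2\re\tr(E^*c\Delta^{-1}b).
\]
Apart from positive terms, it splits into one block for each pair $i\notin J$, $j\in J$. With $s=s_j/s_i$, this block is
\[
 |b|^2+|c|^2-2s\re(bc),\qquad
 2\tr b^*b-4s\re\det b,\qquad
 2|b|^2-2s\re(b^2)
\]
in the three cases. Here $b$ and $c$ are scalars, except that $b$ is a $2\times2$ matrix in the skew case. The block is positive definite if $s<1$. If $s>1$, its index is $2$, $4$, $1$ respectively.
\end{proof}

\subsection{The generating function}
Define
\[
 \eta_j=t^\epsilon\prod_{i=0}^{j-1}(z-q^i),\qquad\text{so that}\qquad z\eta_j=\eta_{j+1}+q^j\eta_j.
\]

\begin{proposition}\label{prop:conditional}
For almost every $A$,
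\begin{equation}\label{eq:conditional}
 \EE\Bigl[\int_{\BB}\varphi\,d\chi\Bigm|A\Bigr]
 =\sum_Jq^{\inv J}\,\eta_{|J|}\prod_{j\in J}u_j
 =\EE\bigl[t^R\bigm|A\bigr].
\end{equation}
\end{proposition}

\begin{proof}
We start with the second equality. Let $\cL$ be the generator of the death chain, acting on generating functions. In the ordinary and skew cases,
$\cL\bigl(t^\epsilon g(z)\bigr)=t^\epsilon(1-z)g'(z)$. In the symmetric case,
\[
 \cL\,g(t^2)=2(1-t^2)g'(t^2),\qquad
 \cL\bigl(t\,g(t^2)\bigr)=t\,\cL\,g(t^2)+(1-t)g(t^2),
\]
while $\eta_{2a}=(t^2-1)^a$ and $\eta_{2a+1}=(t-1)(t^2-1)^a$. So $\cL\eta_j=-j\eta_j$ in all three cases. An arrival multiplies the generating function by $z$. Hence
\[
 \EE[t^R\mid A]=e^{s_1^2\cL}\,z\,e^{(s_2^2-s_1^2)\cL}\,z\cdots e^{(s_k^2-s_{k-1}^2)\cL}\,z\,\eta_0.
\]
Expand each multiplication by $z\eta_j=\eta_{j+1}+q^j\eta_j$, and let $J$ record where the index is raised. An element $j\in J$ contributes $u_j$, and an element $i\notin J$ contributes $q^{\#\{j\in J:\,j>i\}}$. This proves the second equality. The same expansion without the exponentials gives
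\begin{equation}\label{eq:triangular}
 \sum_Jq^{\inv J}\,\eta_{|J|}=t^\epsilon z^k\qquad(k\ge0).
\end{equation}

The corank strata are the finitely many orbits of a group, so they form a Whitney stratification. A normal slice at $p_J$ is $\{\Delta\oplus E'\}$, where $E'$ runs over the matrix space of the same type with $k$ replaced by $|J|$. On this slice $\varphi=t^{\dim\ker E'}$. Fix $n-m$ in the ordinary case and the parity of $m$ in the skew case. Then the normal Morse index at $p_J$ is a polynomial $\eta'_{|J|}$ depending only on $|J|$, and not on $k$.

A closed ball containing $0$ meets every nonempty closed cone in a star-shaped set. So the Euler integral of $\varphi$ over a large ball is $\varphi(0)=t^\epsilon z^k$. By \eqref{eq:morse} and Lemma~\ref{lem:critical}, the $\eta_j'$ therefore satisfy \eqref{eq:triangular} for all $k$. This system is unitriangular, so $\eta_j'=\eta_j$.

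Finally, given $A$, the ball $\BB$ contains $p_J$ with probability $\prod_{j\in J}u_j$. Now \eqref{eq:morse} gives the first equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corank}]
Average \eqref{eq:conditional} over $A$, apply \eqref{eq:ball}, and take the coefficient of $t^r$.
\end{proof}

When $q=1$ the sum in \eqref{eq:conditional} factors. For ordinary and for skew-symmetric matrices, respectively, we get
\begin{equation}\label{eq:product}
 \sum_rt^r\ssm(\Sigma_r)=\EE\det\bigl(1+(t-1)e^{-A^*A}\bigr),\qquad
 \sum_rt^r\ssm(\Sigma_r)=t^\epsilon\,\EE\prod_j\bigl(1+(t^2-1)u_j\bigr).
\end{equation}

\section{Probability consequences for the six-vertex partition}\label{sec:consequences}

\subsection{The exact laws}
Define Chebyshev polynomials by $V_0=1$, $V_1=2t-1$ and $V_{j+1}=2tV_j-V_{j-1}$. The main results of \cite{R1} state that, at $(x_1,\ldots,x_m)$,
\[
 \ssm(\Sigma_r\subset\Lambda^2\CC^m)=\PP\bigl(d(\Lambda)=r\bigr),\qquad
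 \sum_rt^r\ssm(\Sigma_r\subset S^2\CC^m)=\EE\,V_{\kappa(\Lambda)}(t).
\]
By Theorem~\ref{thm:corank}, the first identity says that $d(\Lambda)$ has the law of $R^\wedge$.

Put $V_{-1-j}=V_j$. Then $tV_j=\frac12(V_{j+1}+V_{j-1})$ for all integers $j$, so $t^r=\EE V_{W_r}(t)$. The second identity becomes $\EE V_{\kappa(\Lambda)}=\EE V_{W_{R^S}}$. Since $V_0,V_1,\ldots$ are linearly independent, this proves the first part of Theorem~\ref{thm:limits}.

\subsection{Small singular values}
Let all $x_i=x$. On $0<s_1<\cdots<s_k$, the singular values have density proportional to
\[
 e^{-Q}=\prod_{i<j}(s_j^2-s_i^2)^a\prod_js_j^b\,e^{-2xs_j^2},
\]
with $(a,b)=(4,1+4\epsilon)$ in the skew case and $(a,b)=(1,1)$ in the symmetric case \cite{Hua}.

\begin{lemma}\label{lem:linear}
For fixed $\lambda>0$ and $k\to\infty$,
\[
 \EE\sum_ju_j^\lambda\sim2\sqrt{\frac{kx}{\pi a\lambda}},\qquad
 \Var\sum_ju_j^\lambda=O(\log k).
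\]
\end{lemma}

\begin{proof}
The Hessian of $Q$ satisfies
\[
 Q''(y,y)\ge b\sum_j\frac{y_j^2}{s_j^2}+a\sum_{i<j}\frac{(y_i-y_j)^2+(y_i+y_j)^2}{(s_i+s_j)^2}
 \ge\sum_j\frac{j\,y_j^2}{2s_j^2}.
\]
The Brascamp--Lieb inequality $\Var F\le\EE\langle(Q'')^{-1}\nabla F,\nabla F\rangle$ \cite[Thm.~4.1]{BL} gives
\begin{equation}\label{eq:variance}
 \Var\sum_jf(s_j)\le2\sup_s|sf'(s)|^2\,(1+\log k).
\end{equation}
This proves the variance bound.

Fix $c>0$ and put $G_c=\sum_j(s_j^2+c)^{-1}$. Integrate by parts against the vector field with components $s_j/(s_j^2+c)$. The factor $\prod_{i<j}(s_j^2-s_i^2)^a$ contributes $ac\bigl(G_c^2-\sum_j(s_j^2+c)^{-2}\bigr)$. The Gaussian factor contributes $-4xk+4xcG_c$, and the other terms are $O(G_c)$. Hence
\[
 ac\,\EE G_c^2=4xk+O(\EE G_c).
\]
Together with \eqref{eq:variance}, this yields
\[
 k^{-1/2}\,\EE G_c\longrightarrow2\sqrt{\frac x{ac}}=\frac4\pi\sqrt{\frac xa}\int_0^\infty\frac{ds}{s^2+c}.
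\]
By partial fractions and the Stone--Weierstrass theorem, the functions $(s^2+1)/(s^2+c)$ span a dense subspace of $C[0,\infty]$. So the same limit formula holds with $e^{-\lambda s^2}$ in place of $(s^2+c)^{-1}$. This is the claim about the mean.
\end{proof}

\subsection{The limit laws}
In the skew case put $\pi_j=u_j$. In the symmetric case put $\pi_j=u_{2j-1}u_{2j}$, with $u_{m+1}=0$. Since the $u_j$ decrease, in the symmetric case $\sum\pi_j^\lambda=\frac12\sum u_j^{2\lambda}+O(1)$ for $\lambda=1,2$. So Lemma~\ref{lem:linear} gives, in both cases,
\begin{equation}\label{eq:pi}
 \EE\sum\pi_j\sim\frac{\mu_m}2,\qquad
 \EE\sum\pi_j^2\sim\frac{\mu_m}{2\sqrt2},
\end{equation}
and both sums have variance $O(\log m)$.

Let $G(t)=\EE[t^R\mid A]$. We claim that for $|t|=1$,
\begin{equation}\label{eq:approx}
 \Bigl|G(t)-\prod_j\bigl(1+\pi_j(t^2-1)\bigr)\Bigr|\le|t-1|.
\end{equation}
In the skew case $G$ is $t^\epsilon$ times the product, so this is clear. In the symmetric case let $\widetilde G$ be the sum in \eqref{eq:conditional} formed from $u_3,u_4,\ldots$. Split $G$ according to $J\cap\{1,2\}$, and use $\eta_{j+2}=(t^2-1)\eta_j$ and $(-1)^j\eta_{j+1}(t)=(t-1)\eta_j(-t)$. This gives
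\[
 G(t)=\bigl(1+\pi_1(t^2-1)\bigr)\widetilde G(t)+(u_1-u_2)(t-1)\widetilde G(-t).
\]
Both $\widetilde G$ and $1+\pi_1(t^2-1)$ are probability generating functions, so they have modulus at most $1$ on the unit circle. By induction, the left side of \eqref{eq:approx} is at most $|t-1|\sum_j(u_{2j-1}-u_{2j})\le|t-1|$.

Letting $t\to1$ in \eqref{eq:approx} shows that $\EE[R\mid A]$ differs from $2\sum\pi_j$ by at most $1$. Hence $\EE R\sim\mu_m$, and $(2\sum\pi_j-\EE R)/\sqrt{\mu_m}\to0$ in probability.

Now take $t=e^{iy/\sqrt{\mu_m}}$ with $y$ real and fixed. The product in \eqref{eq:approx} is
\[
 \exp\Bigl(\frac{2iy}{\sqrt{\mu_m}}\sum\pi_j-\frac{2y^2}{\mu_m}\sum\pi_j(1-\pi_j)+O\bigl(\mu_m^{-3/2}\textstyle\sum\pi_j\bigr)\Bigr).
\]
By \eqref{eq:pi} and bounded convergence,
\[
 \EE\,e^{iy(R-\EE R)/\sqrt{\mu_m}}\longrightarrow e^{-(2-\sqrt2)y^2/2}.
\]
In particular $R^S/\mu_m\to1$ in probability. The walk is independent of $R^S$, so $W_{R^S}/\sqrt{\mu_m}$ tends to a standard normal variable. The limit of $\kappa(\Lambda)$ follows, and Theorem~\ref{thm:limits} is proved.\qed

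\section{Further directions}\label{sec:further}

\subsection{Probability theory}
For any $\Sigma$, the function $v\mapsto\EE[\chi(\Sigma\cap\BB)\mid v]$ does not depend on $x$. Proposition~\ref{prop:conditional} shows that it is nonnegative for the three families of corank loci, and the three lines of the introduction show that it can be negative. We do not know whether it is nonnegative for the orbits of every multiplicity-free representation.

\subsection{Singularity theory}
Corollary~\ref{cor:thom} interprets the values of SSM Thom polynomials. It does not prove the sign patterns conjectured for their expansions in \cite{R2}. It would be useful to read individual coefficients, and their signs, from the critical points of the distance from a random map to a contact orbit.

\end{document}
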